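\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{sharpthm}{Sharp Synthesis Theorem}
\newtheorem*{optthm}{Optimality Theorem}
\newtheorem*{freethm}{Twist-Free Synthesis Theorem}
\newtheorem*{algcor}{Algebraicity Corollary}
\newtheorem*{rencor}{Renormalization Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{problem*}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\parab}{\mathrm{Parab}}
\newcommand{\synth}{\mathrm{Synth}}
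\newcommand{\CH}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\ga}{\mathfrak{a}}

\begin{document}

\title{Sharp and twist-free synthesis of parabolic germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A parabolic germ with a double fixed point can be brought into Teyssier's spherical normal form when an auxiliary parameter $\lambda$, the inverse of \'Ecalle's twist, is small enough with respect to its modulus. The normal form is unique in a unit ball. We treat fixed points of every multiplicity and find the true threshold for $\lambda$: it is logarithmic in the radius of univalence of the horn maps. We prove uniqueness with no bound on the norm as long as the horn maps are evaluated where they are univalent, and we show that unrestricted uniqueness is false. We then give a second synthesis which needs no smallness assumption at all. It is a holomorphic section of the modulus map over the whole space of moduli, and each Taylor coefficient of the germ is a polynomial in finitely many coefficients of the horn maps. We also prove, for small $\lambda$, Teyssier's conjecture on algebraic normal forms.
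\end{abstract}

\maketitle

\section{Introduction}

By the works of G.~\textsc{Birkhoff}~\cite{Birk}, J.~\textsc{\'Ecalle}~\cite{Ecal} and S.~\textsc{Voronin}~\cite{Voro}, the analytic class of a parabolic germ of the complex line is described by finitely many horn maps, and these can be prescribed freely. The original existence proofs do not single out a germ in each class. Preferred representatives were built later by J.~\textsc{\'Ecalle}~\cite{EcalTwist} and by L.~\textsc{Teyssier}~\cite{Tey}. Both constructions involve a parameter, the \emph{twist}, which has to be adjusted to the modulus. In this article we determine how much twist the construction of~\cite{Tey} needs and to what extent its outcome is unique. Then we show how to do without the twist.

\subsection{Modulus and inverse problem}\label{subsec:modulus}

For $k\geq1$ let $\parab_k$ be the set of holomorphic germs $z+cz^{k+1}+\cdots$ with $c\neq0$. For $\mu\in\cc$ and $\lambda>0$ set
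\[
u:=\frac{z^k-z^{-k}}{\lambda},\qquad \tau:=u+\mu\log\frac{-1}{u}.
\]
The \textbf{formal model} is the rational vector field defined by $X_0\cdot\tau=1$, that is
\[
X_0=\frac{1-z^{2k}}{1+z^{2k}}\times\frac{\lambda z^{k+1}}{k\,(1+\mu\lambda z^k-z^{2k})}\,\frac{\partial}{\partial z}.
\]
For $j\in\zz/2k\zz$ put $\epsilon_j:=(-1)^j$ and consider the infinite sectors
\[
V_j:=\Big\{\Big|\arg z-\frac{j\pi}{k}\Big|<\frac{5\pi}{8k}\Big\},\qquad
W_j:=\Big\{\Big|\arg z-\frac{(2j+1)\pi}{2k}\Big|<\frac{\pi}{8k}\Big\}.
\]
Thus $V_j$ and $V_{j+1}$ overlap along $W_j$, whose bisecting ray we call $L_j$. When $k=1$ these are the model and the sectors of~\cite{Tey}. On $W_j$ we have $\epsilon_j\Im u>0$. There we use the principal logarithm in $\tau$ and define
\[
E_j:=\exp(2\ii\pi\epsilon_j\tau),
\]
a function which is exponentially small at both ends of $W_j$.

We use the classification theorem in the following form (see \cite{Ecal,Voro,MaRa} and \cite[\S21]{IY}). To each $\Delta\in\parab_k$ corresponds a unique $\mu$ such that, whatever $\lambda$, a polynomial change of coordinate makes $\Delta$ the time-1 map of a formal vector field
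\[
X_F:=\frac{1}{1+X_0\cdot F}\,X_0,\qquad F\in z\cc[[z]].
\]
We then say that $\Delta$ is \textbf{prepared}. The series $F$ is $k$-summable, with sums $f_j$ defined near $0$ in $V_j$. The functions $\tau+f_j$ are Fatou coordinates: they conjugate $\Delta$ to the translation by $1$. There are unique germs $\phi_j=\sum_{n\geq1}\phi_{j,n}h^n$ such that, near $0$ in $W_j$,
\[
f_{j+1}-f_j=\frac{\epsilon_j}{2\ii\pi}\,\phi_j(h_j),\qquad h_j:=E_j\exp(2\ii\pi\epsilon_jf_j).\tag{$\star$}
\]
The \textbf{horn maps} are $\psi_j(h):=h\exp\phi_j(h)$, and $(\mu,\psi)$ is the \textbf{modulus} of the prepared germ. Two prepared germs are analytically conjugate if and only if their moduli agree up to the action of $\cc^\times\times\zz/k\zz$ generated by $\phi_j(h)\mapsto\phi_j(c^{\epsilon_j}h)$ and by the shift $j\mapsto j+2$. For $k=1$ the pair of~\cite{Tey} is $\psi^0=\ee^{4\pi^2\mu}\psi_0$ and, in the chart $1/h$, $\psi^\infty=\psi_1^{\circ-1}$.

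\begin{defn}
A prepared germ is a \textbf{spherical normal form} if every $f_j$ extends to a bounded holomorphic function on $V_j$. Its \textbf{norm} is $\|f\|:=\max_j\sup_{V_j}|f_j|$.
\end{defn}

The Synthesis Theorem of~\cite{Tey} asserts that, for $k=1$ and $\lambda$ below an explicit bound $\lambda(\psi)$, each modulus is realized by exactly one spherical normal form of norm at most $1$. The case $k>1$ is outlined there without proof, and the existence of solutions of larger norm is left open.

\begin{problem*}
Find the actual range of $\lambda$ and the actual extent of uniqueness. Then find a synthesis which applies to all moduli at once.
\end{problem*}

\subsection{Statement of the main results}

Let $\rho_j\in\left]0,+\infty\right]$ be the \textbf{radius of univalence} of $\psi_j$, the radius of the largest disc centered at $0$ on which it is holomorphic and injective. We compare it with a quantity that only depends on the model:
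\[
r_j:=\sup_{W_j}\frac{|E_j|}{w},\qquad w(z):=\frac{2}{|z|^k+|z|^{-k}}\leq1 .
\]
We also set
\[
\ga:=4\pi\cos\frac\pi8=11.6\ldots,\qquad\lambda_\mu:=\min\Big\{\frac1{100},\frac1{2|\mu|}\Big\}.
\]
If $\mu=0$ and $\lambda\leq\ga$ then $r_j=\ee^{-\ga/\lambda}$. The general case is given in Lemma~\ref{lem:model}. We say that a spherical normal form is \textbf{tame} if $|h_j|<\rho_j$ on the ray $L_j$ for every $j$.

\begin{sharpthm}
Let $k\geq1$, $\lambda>0$ and a modulus $(\mu,\psi)$ be given.
\begin{enumerate}
\item At most one tame spherical normal form has modulus $(\mu,\psi)$.
\item If $\rho_j\geq540\,k\,r_j$ for all $j$, this normal form exists and satisfies
\[
\|f\|\leq4k\max_j\frac{r_j}{\rho_j}\leq\frac1{135}.
\]
In that case every spherical normal form with this modulus and of norm at most $1$ is tame, hence equal to it.
\end{enumerate}
\end{sharpthm}

\begin{rem}
~
\begin{enumerate}
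\item Take $k=1$, $\mu=0$, $\phi_0(h)=h/\rho$ with $\rho\leq1$, and $\phi_1=0$, so that $\rho_0=\rho$. The bound of~\cite{Tey} is $\lambda\leq\sqrt\rho/4$, while ours is $\lambda\leq\ga/\ln(540/\rho)$. For $\rho=10^{-6}$ these are $0.00025$ and $0.57\ldots$ respectively.
\item For a fixed modulus, $\sup_{L_j}|E_j|=\ee^{-(4\pi+\mathrm o(1))/\lambda}$ as $\lambda\to0$. So Item~1 gives in particular uniqueness in a ball of radius $(2-\mathrm o(1))/\lambda$.
\end{enumerate}
\end{rem}

The threshold can only be improved by a constant factor, and tameness cannot be dropped.

\begin{optthm}
~
\begin{enumerate}
\item For each $\mu$ there is $c_\mu>0$ with the following property. If $\lambda\leq\lambda_\mu$ and $(\mu,\psi)$ is the modulus of a spherical normal form of norm at most $1$, then $\rho_j\geq c_\mu r_j$ for all $j$.
\item For all $k$, $\mu$ and $\lambda$, some germ in $\parab_k$ with formal invariant $\mu$ is conjugate to no spherical normal form of parameter $\lambda$, whatever its norm.
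\item Let $k=1$, $\mu=0$, $\psi_0(h)=h\ee^h$ and $\psi_1=\id$. For every $N$ and every sufficiently small $\lambda$, at least $N$ distinct spherical normal forms have modulus $(0,\psi)$.
\end{enumerate}
\end{optthm}

Item~1 concerns every modulus, not only the worst ones. Suppose for instance that $\mu$ is real, and let $\lambda_*(\psi)$ be the supremum of those $\lambda\leq\lambda_\mu$ for which a normal form of norm at most $1$ exists. Together with Lemma~\ref{lem:model}, the two theorems give
\[
\frac1{\lambda_*(\psi)}=\frac1\ga\ln\frac1{\min_j\rho_j}+\OO(1)\qquad\text{as }\min_j\rho_j\to0,
\]
with an error bounded in terms of $k$ and $\mu$.

\subsubsection{Removing the twist}

By Item~2, a synthesis with fixed $\lambda$ has to leave the spherical class. We keep the model and the infinite sectors, but we add one variable. For $t\in\cc$ write $\psi_j^t(h):=h\exp\phi_j(th)$, so that $\psi^t$ joins the trivial horn maps ($t=0$) to $\psi$ ($t=1$).

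\begin{freethm}
Fix $k\geq1$ and any $\lambda>0$, for instance $\lambda=1$. For every modulus $(\mu,\psi)$ there exist $\eta>0$ and bounded holomorphic functions $g_j(z,y)$ on $V_j\times\eta\disc$ such that:
\begin{enumerate}
\item[(a)] $g_j(z,0)=0$, and $g_j(z,y)\to0$ as $z\to0$;
\item[(b)] for every $t\in\cc$, the functions $z\mapsto g_j(z,tz^2)$ are the sums $f_j$ attached to a prepared germ $\Delta_t$ of modulus $(\mu,\psi^t)$.
\end{enumerate}
They are unique, up to decreasing $\eta$. The germ $\synth(\mu,\psi):=\Delta_1$ has the following properties.
\begin{enumerate}
\item It is holomorphic and injective on the disc of radius $c\min_j\{1,\sqrt{\rho_j}\}$, where $c>0$ depends only on $k$, $\lambda$ and $\mu$.
\item Its coefficient of $z^m$ is a polynomial in those $\phi_{j,n}$ for which $2n+2k+2\leq m$. The coefficients of this polynomial are entire functions of $\mu$.
\item $\synth$ sends a holomorphic family of moduli, parameterized by any complex manifold, to a holomorphic family of germs.
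\end{enumerate}
\end{freethm}

Thus every germ in $\parab_k$ is conjugate to a member of the single family $\synth(\mu,\psi)$, unique up to the action of $\cc^\times\times\zz/k\zz$. No smallness is required of $\lambda$, of the modulus or of the norm. Note that the uniqueness clause bears on the whole curve $t\mapsto\Delta_t$, and that the Fatou coordinates of $\Delta_1$ are only obtained on sectors of finite radius.

\subsubsection{Link with earlier syntheses}

In \'Ecalle's synthesis~\cite{EcalTwist}, of which F.~\textsc{Fauvet} gives an account in~\cite{Fauvet}, arbitrary data are reached by adjusting the twist. The same holds in~\cite{Tey} and in its sequel~\cite{TeySaddle} on resonant saddles, where a model built on $z^k-z^{-k}$ already appears and where doubts are expressed about normal forms without a twist. When every other horn map is trivial the twist is known to be unnecessary: compare the normal forms for convergent saddle-nodes of F.~\textsc{Loray}~\cite{Loray} and of R.~\textsc{Sch\"afke} and L.~\textsc{Teyssier}~\cite{SchaTey}. We do not know of an earlier statement of this kind for arbitrary moduli.

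Solving $(\star)$ by iterating a Cauchy--Heine transform on infinite sectors is the method of~\cite{SchaTey,Tey}. We also borrow from~\cite{SchaTey} the idea of drawing smallness from a second variable weighted by a power of the first one. There the second variable is a coordinate of the phase space, while here it is introduced artificially and then eliminated. The iterated integrals this produces are relatives of \'Ecalle's twisted monomials. Our uniqueness proof adapts the winding number argument that is customary for nonlinear Riemann--Hilbert problems~\cite{Wegert}. We do not address the conjecture of~\cite{Tey} identifying spherical normal forms with \'Ecalle's germs.

\subsection{Algebraic normal forms}

It is conjectured in~\cite{Tey} that no normal form is algebraic, apart from the model with $\mu=0$. We prove this for $\lambda\leq\lambda_\mu$, a range containing that of the Globalization Theorem of~\cite{Tey}. Larger values of $\lambda$ are not covered.

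\begin{algcor}
Let $k\geq1$ and $\lambda\leq\lambda_\mu$. A spherical normal form of norm at most $1$ is an algebraic function if and only if $F=0$ and $\mu=0$.
\end{algcor}

\subsection{Parabolic renormalization}

Normal forms equal to their own horn map $\psi^\infty$ are obtained in~\cite{Tey} for small $\lambda$, a statement attributed there to R.~\textsc{Sch\"afke}. Its twist-free counterpart is global.

\begin{rencor}
Let $k=1$ and fix any $\lambda$, $\mu$ and $\psi_0$. The map
\[
\mathcal T:\chi\longmapsto\synth\big(\mu,(\psi_0,\chi^{\circ-1})\big)
\]
has exactly one fixed point among all germs tangent to the identity. Every orbit of $\mathcal T$ converges to it, uniformly on a neighborhood of $0$.
\end{rencor}

\subsection{Structure of the article and summary of the proofs}

\begin{enumerate}
\item Section~\ref{sec:reduction} builds a germ from a solution of $(\star)$, with control on its domain.
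\item Section~\ref{sec:synthesis} proves the Sharp Synthesis Theorem. Existence rests on a distortion inequality which is invariant under rescaling of $h$. For uniqueness we observe that the difference of two tame solutions solves a linear problem of index zero.
\item In Section~\ref{sec:free} we replace $E_j$ by $yz^{-2}E_j$, solve $(\star)$ for small $y$, and restrict the solution to the parabola $y=z^2$.
\item Section~\ref{sec:optimality} proves the Optimality Theorem. The extra solutions in Item~3 come from a solution with a pole, which is removed by quasiconformal surgery.
\item The corollaries are proved in Section~\ref{sec:corollaries}.
\end{enumerate}
No result of~\cite{Tey} is used in the proofs.

\subsection{Notations}
\begin{itemize}
\item $\disc$ is the open unit disc and $D(p,R):=p+R\disc$.
\item $\Phi^s$ is the flow of $X_0$ at time $s\in\cc$.
\item $S_j\subset V_j$ is the closed sector of $\cc^\times$ lying between $L_{j-1}$ and $L_j$.
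\item For $0<\delta\leq\pi/8$, $W_j(\delta)$ is the open sector of half-opening $\delta/k$ around $L_j$, and $V_j(\delta):=W_{j-1}(\delta)\cup S_j\cup W_j(\delta)$. For $\delta=\pi/8$ we recover $W_j$ and $V_j$.
\end{itemize}

\section{Reduction}\label{sec:reduction}

The following is a quantitative version, for all $k$, of the reduction step of~\cite{Tey}.

\begin{prop}\label{prop:reduction}
Fix $k$ and $\lambda$, and let $\mu$ range in a compact set. There is $c>0$ with the following property. Let $0<\eta\leq1$, and let $f_j$ be holomorphic on $V_j\cap\eta\disc$, bounded by $1/4$ and tending to $0$ at $0$. Assume that $|h_j|<\rho_j$ and that $(\star)$ holds on $W_j\cap\eta\disc$. Then the $f_j$ are the sums attached to a prepared germ $\Delta$ of modulus $(\mu,\psi)$, which is holomorphic and injective on $c\eta\disc$. If $\mu$ and $f$ depend holomorphically on a parameter, $\eta$ being fixed, then so does $\Delta$.
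\end{prop}

\begin{proof}
By $(\star)$ the differences $f_{j+1}-f_j$ are exponentially flat of order $k$ at $0$. The Ramis--Sibuya theorem~\cite{LodRich} states that bounded functions on sectors covering a punctured disc, with such differences, share a Gevrey expansion $F$ of order $1/k$. Here $F\in z\cc[[z]]$, and the $f_j$ are its $k$-sums because $V_j$ has opening greater than $\pi/k$.

Choose $c_1\leq1/2$ such that $|\log(\Phi^s(z)/z)|<\pi/(16k)$ for $|z|<c_1$ and $|s|\leq2$. Let $V_j':=V_j(\pi/16)\cap c_1\eta\disc$. For $z\in V_j'$ and $|s|\leq2$ the point $\Phi^s(z)$ lies in $V_j\cap\eta\disc$. By Rouch\'e's theorem the equation
\begin{equation}\label{eq:time}
s-1=f_j(z)-f_j(\Phi^s(z))
\end{equation}
has a single solution $s_j(z)$ in $D(1,1)$. It is holomorphic in $z$ and in the parameter.

Let $z\in W_j(\pi/16)\cap c_1\eta\disc$ and $z':=\Phi^{s_j(z)}(z)\in W_j$. Since $\tau(z')=\tau(z)+s_j(z)$, equation~\eqref{eq:time} gives $h_j(z')=h_j(z)$. By $(\star)$, the function $f_{j+1}-f_j$ takes the same value at $z$ and $z'$, whence $s_{j+1}(z)=s_j(z)$. So the $s_j$ glue to a bounded function $s$, which extends holomorphically to $c_1\eta\disc$. Put $\Delta(z):=\Phi^{s(z)}(z)$. We have $|\Delta(z)|\leq2|z|$ and $\Delta'(0)=1$. Cauchy's estimates give $|\Delta'-1|<1$ on the disc of radius $c_1\eta/10$, where $\Delta$ is therefore injective.

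Taking asymptotic expansions in~\eqref{eq:time} yields $(\tau+F)\circ\Delta=\tau+F+1$. The time-1 map of $X_F$ solves the same equation, because $X_F\cdot(\tau+F)=1$. Two formal solutions $\Delta,\widetilde\Delta$ tangent to the identity satisfy $(\Delta-\widetilde\Delta)(\frac k\lambda z^{-k-1}+\cdots)=0$, so they coincide. Hence $\Delta$ is prepared, and its modulus is read off $(\star)$.
\end{proof}

\section{Synthesis}\label{sec:synthesis}

The two lemmas of this section are proved in Section~\ref{subsec:proofs}.

\subsection{Size of the formal model}

\begin{lem}\label{lem:model}
For every $N\geq0$ the function $z^{-N}E_j/w$ is bounded on $W_j$, locally uniformly in $\mu$. If $\mu=0$ and $\lambda\leq\ga$ then $r_j=\ee^{-\ga/\lambda}$. If $\lambda\leq\lambda_\mu$ then
\[
\ln r_j=-\frac\ga\lambda+2\pi\epsilon_j\Im(\mu)\ln\frac1\lambda+\OO(|\mu|),
\]
with an absolute implied constant.
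\end{lem}

\subsection{Cauchy--Heine transform}

\begin{lem}\label{lem:CH}
Let $0<\delta\leq\pi/8$ and let $J_j$ be holomorphic on $W_j(\delta)$, with $|J_j|\leq Mw$. There is a unique collection $f=\CH(J)$ of bounded holomorphic functions on the $V_j(\delta)$, tending to $0$ at $0$, such that $f_{j+1}-f_j=J_j$ on $W_j(\delta)$. It is given by
\begin{equation}\label{eq:CH}
f_j(z)=\frac1{2\ii\pi}\sum_l\int_{\Gamma_l}\frac{z\,J_l(\xi)}{\xi(\xi-z)}\,\dd\xi,
\end{equation}
where the $\Gamma_l\subset W_l(\delta)$ are outgoing rays and $z$ lies between $\Gamma_{j-1}$ and $\Gamma_j$. If $\delta=\pi/8$ then
\[
\|f\|\leq4kM\qquad\text{and}\qquad\sup_{S_j}|zf_j'|\leq C_k\max_l\sup|J_l|,
\]
where $C_k$ depends only on $k$.
\end{lem}

\begin{rem}
The kernel used in~\cite{Tey} contains a factor $\sqrt{z/\xi}$. Ours is single-valued around the origin, and we do not ask that $f$ vanish at $\infty$.
\end{rem}

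\subsection{Convergence of the fixed-point method}

We shall need $(\star)$ with several other functions in place of $E_j$.

\begin{prop}\label{prop:fixed}
Assume that $\psi_j$ is univalent on $R_j\disc$. Let $e_j$ be holomorphic on $W_j$ with $|e_j|\leq\kappa R_jw$, where $\kappa\leq1/(30k)$. Among collections of holomorphic functions on the $V_j$ that tend to $0$ at $0$ and satisfy $\|f\|\leq1/(2\pi)$, exactly one solves
\begin{equation}\label{eq:cousin}
f_{j+1}-f_j=\frac{\epsilon_j}{2\ii\pi}\,\phi_j\big(e_j\exp(2\ii\pi\epsilon_jf_j)\big)\quad\text{on }W_j.
\end{equation}
It satisfies $\|f\|\leq4k\kappa$, and the argument of $\phi_j$ stays in $R_j\disc$. If $e$ and $\psi$ depend holomorphically on a parameter, $\kappa$ and the $R_j$ being fixed, then so does $f$.
\end{prop}

\begin{proof}
Put $x:=|h|/R_j<1$. Grunsky's inequality for univalent functions \cite[Chapter~4]{Duren} reads
\[
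\Big|\log\frac{h\psi_j'(h)}{\psi_j(h)}\Big|\leq\ln\frac{1+x}{1-x}.
\]
As $h\psi_j'/\psi_j=1+h\phi_j'$, it gives the first bound below, and the second follows by radial integration:
\begin{equation}\label{eq:distortion}
|h\phi_j'(h)|\leq\frac{2x}{1-x},\qquad|\phi_j(h)|\leq\frac{2x}{1-x}.
\end{equation}

Let $\mathcal B$ be the complete convex set of collections described in the statement, and let $J_j(f)$ be the right-hand side of~\eqref{eq:cousin}. For $f\in\mathcal B$, the argument $h$ of $\phi_j$ satisfies $x\leq\ee\kappa w\leq\ee/30$. So both quantities in~\eqref{eq:distortion} are at most $6\kappa w$. The derivative of $J_j(f)$ with respect to the value of $f_j$ is $h\phi_j'(h)$. Hence, for $f,\tilde f\in\mathcal B$,
\[
|J_j(f)|\leq\frac{6\kappa}{2\pi}w,\qquad|J_j(f)-J_j(\tilde f)|\leq6\kappa w\|f-\tilde f\|.
\]
By Lemma~\ref{lem:CH}, the map $f\mapsto\CH(J(f))$ has Lipschitz constant $24k\kappa\leq4/5$, and its values have norm at most $4k\kappa\leq2/15<1/(2\pi)$. It therefore has a unique fixed point in $\mathcal B$. By the uniqueness in Lemma~\ref{lem:CH}, fixed points are the same as solutions of~\eqref{eq:cousin}. The iterates of $0$ are holomorphic in the parameter and converge uniformly.
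\end{proof}

To prove Item~2 of the Sharp Synthesis Theorem, apply this with $e_j:=E_j$, $\kappa:=\max_jr_j/\rho_j$ and $R_j:=r_j/\kappa\leq\rho_j$. (If $\kappa=0$ then every $\psi_j$ is the identity and we take $f=0$.) Proposition~\ref{prop:reduction} turns the solution into a tame spherical normal form with the announced norm. Any normal form with the same modulus and of norm at most $1$ satisfies $|h_j|\leq\ee^{2\pi}r_j<540\,r_j\leq\rho_j$, so it is tame.

\subsection{Uniqueness}

We now prove Item~1, with no assumption on $\lambda$. On the half-plane $\Pi_j:=\{\Re\ell<\ln\rho_j\}$, which is all of $\cc$ if $\rho_j=\infty$, let
\[
\Lambda_j(\ell):=\ell+\phi_j(\ee^\ell).
\]
This map is injective. Indeed $\Lambda_j(\ell)=\Lambda_j(\tilde\ell)$ implies $\psi_j(\ee^\ell)=\psi_j(\ee^{\tilde\ell})$, hence $\ee^\ell=\ee^{\tilde\ell}$, and then $\ell=\tilde\ell$. Consequently the divided difference
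\[
\frac{\Lambda_j(\ell)-\Lambda_j(\tilde\ell)}{\ell-\tilde\ell}=\int_0^1\Lambda_j'\big(s\ell+(1-s)\tilde\ell\big)\,\dd s
\]
is holomorphic and has no zero on the convex set $\Pi_j\times\Pi_j$. The integral shows that it equals $1+\OO(\ee^x)$ as $x:=\max\{\Re\ell,\Re\tilde\ell\}\to-\infty$. It can thus be written $\exp q_j(\ell,\tilde\ell)$, where $q_j$ is holomorphic on $\Pi_j\times\Pi_j$ and $q_j=\OO(\ee^x)$ as $x\to-\infty$.

Let $f$ and $\tilde f$ be attached to two tame normal forms of modulus $(\mu,\psi)$. Since they are bounded, $h_j$ and $\tilde h_j$ are $\OO(w)$ on $W_j$. By tameness and compactness, there is $\delta<\pi/8$ such that both take their values in $\rho_j\disc$ on the closure of $W_j(\delta)$ in $\cc^\times$. By analytic continuation $(\star)$ holds on all of $W_j(\delta)$, for both $f$ and $\tilde f$.

With $\ell_j:=2\ii\pi\epsilon_j(\tau+f_j)$, equation $(\star)$ reads $2\ii\pi\epsilon_j(\tau+f_{j+1})=\Lambda_j(\ell_j)$. Subtracting the same identity for $\tilde f$ we get
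\[
f_{j+1}-\tilde f_{j+1}=\ee^{J_j}\,(f_j-\tilde f_j),\qquad J_j:=q_j(\ell_j,\tilde\ell_j).
\]
The estimate on $q_j$ gives $J_j=\OO(w)$ at \emph{both} ends of $W_j(\delta)$, hence on the whole sector. Let $b:=\CH(J)$. The functions $\ee^{-b_j}(f_j-\tilde f_j)$ glue to a bounded holomorphic function on $\cc^\times$ which tends to $0$ at $0$. It vanishes by Liouville's theorem, so $f=\tilde f$. This completes the proof of the Sharp Synthesis Theorem.

\subsection{Proof of the lemmas}\label{subsec:proofs}

\subsubsection{Proof of Lemma~\ref{lem:model}}

On $W_j$ write $z^k=\epsilon_j\ii\,\ee^{s+\ii\theta}$, with $s$ real and $|\theta|<\pi/8$. Then $w=1/\cosh s$ and
\begin{equation}\label{eq:cosh}
u=\frac{2\ii\epsilon_j}\lambda\cosh(s+\ii\theta).
\end{equation}
So $\epsilon_j\Im u=\frac2\lambda\cosh s\cos\theta\leq|u|\leq\frac2\lambda\cosh s$, and
\[
\ln\frac{|E_j|}w=-\frac{4\pi}\lambda\cosh s\cos\theta+(1+2\pi\epsilon_j\Im\mu)\ln\cosh s+2\pi\epsilon_j\Im(\mu)\ln\frac1\lambda+\OO(|\mu|).
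\]
The first claim follows. Under either of the other two hypotheses we have $1+2\pi|\mu|\leq\ga/\lambda$. The sum of the first two terms is then a decreasing function of $\cosh s\geq1$, and its supremum over $W_j$ is $-\ga/\lambda$.

\subsubsection{Proof of Lemma~\ref{lem:CH}}

Uniqueness follows from Liouville's theorem. The integrals in~\eqref{eq:CH} converge since $\int_0^\infty w(x)\frac{\dd x}x=\frac\pi k$. By Cauchy's theorem they do not depend on the admissible choice of rays, and the residue at $\xi=z$ gives $f_{j+1}-f_j=J_j$.

Let $0<\theta<\delta/k$. The rays can be chosen to make an angle at least $\theta$ with every $z\in S_j$. Then $|\xi-z|\geq\max\{|z|,|\xi|\}\sin\theta$, and
\[
|f_j(z)|\leq\frac1{2\pi}\times2k\times\frac M{\sin\theta}\times\frac\pi k=\frac M{\sin\theta}.
\]
By dominated convergence $f_j\to0$ at $0$ in $S_j$. A point of $V_j(\delta)\setminus S_j$ lies in $S_{j\pm1}$, and there $f_j$ differs from $f_{j\pm1}$ by at most $Mw$. Hence $f_j\to0$ at $0$ in $V_j(\delta)$, and $\|f\|\leq M+M/\sin(\delta/k)$. For $\delta=\pi/8$ this is at most $M+kM/\sin\frac\pi8\leq4kM$. Finally, $zf_j'$ is given by~\eqref{eq:CH} with the kernel $z/(\xi-z)^2$. For $z\in S_j$, the integral of the absolute value of this kernel along each ray is at most $2/\sin^2\theta$.

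\section{Twist-Free Synthesis Theorem}\label{sec:free}

\subsection{Existence}

Choose $0<\rho\leq\min_j\{1,\rho_j\}$ and set
\[
M:=\max_j\sup_{W_j}\frac{|z^{-2}E_j|}w,\qquad\eta:=\frac\rho{30kM}.
\]
The constant $M$ is finite by Lemma~\ref{lem:model}. For $|y|<\eta$ we apply Proposition~\ref{prop:fixed} with $e_j:=yz^{-2}E_j$ and $R_j:=\rho$. We obtain functions $g_j$, holomorphic on $V_j\times\eta\disc$ and tending to $0$ as $z\to0$, such that $|g_j|\leq4kM|y|/\rho\leq2/15$ and
\begin{equation}\label{eq:lifted}
g_{j+1}-g_j=\frac{\epsilon_j}{2\ii\pi}\,\phi_j\big(yz^{-2}E_j\exp(2\ii\pi\epsilon_jg_j)\big)\quad\text{on }W_j\times\eta\disc .
\end{equation}
In particular (a) holds.

On the parabola $y=tz^2$, equation~\eqref{eq:lifted} is exactly $(\star)$ for the horn maps $\psi^t$. So Proposition~\ref{prop:reduction} applies to $f_j(z):=g_j(z,tz^2)$ on the disc of radius $\min\{1,\sqrt{\eta/|t|}\}$. This proves (b). With $t=1$ and the largest choice of $\rho$, it also proves Item~1.

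\subsection{Uniqueness}

Let $\tilde g$ be another bounded collection satisfying (a) and (b). It vanishes on $\{y=0\}$, so by Schwarz's lemma $|\tilde g_j|\leq1/(2\pi)$ on $V_j\times\eta'\disc$ for some $0<\eta'\leq\eta$. Both sides of~\eqref{eq:lifted}, written for $\tilde g$, are then holomorphic on $W_j\times\eta'\disc$. By (b) they agree near $z=0$ on each connected curve
\[
\{(z,tz^2):z\in W_j,\ |tz^2|<\eta'\},
\]
hence on the whole curve. These curves fill $W_j\times\eta'\disc$. So $\tilde g(\cdot,y)$ solves~\eqref{eq:lifted} for each $|y|<\eta'$, and Proposition~\ref{prop:fixed} gives $\tilde g=g$.

\subsection{Dependence on the modulus}

In a holomorphic family, $\mu$ is a holomorphic function on a manifold $B$ and the $\psi_j$ are holomorphic near $B\times\{0\}$. Locally on $B$ we can use a common $\rho$ and a common upper bound $M$. By uniqueness the outcome does not depend on these choices. Item~3 then follows from the last assertions of Propositions~\ref{prop:fixed} and~\ref{prop:reduction}.

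For Item~2, expand $g=\sum_{n\geq1}y^ng^{(n)}$. By~\eqref{eq:lifted} we have $g^{(n)}=\CH(J^{(n)})$, where $J^{(n)}_j$ is the coefficient of $y^n$ in
\[
\frac{\epsilon_j}{2\ii\pi}\sum_{p=1}^n\phi_{j,p}\,(yz^{-2}E_j)^p\exp\Big(2\ii\pi\epsilon_jp\sum_{l<n}y^lg_j^{(l)}\Big).
\]
By induction, $J^{(n)}$ and $g^{(n)}$ are polynomials in the $\phi_{i,p}$ with $p\leq n$. The coefficients of these polynomials are bounded functions of $z$ which are entire in $\mu$. Those of $J_j^{(n)}$ are $\OO(|z^{-2}E_j|)$. All these bounds are locally uniform in $\mu$.

Expanding the kernel of~\eqref{eq:CH} gives, for every $N$,
\[
g^{(n)}=\sum_{l=1}^Na_{n,l}z^l+z^N\CH\big(z^{-N}J^{(n)}\big),\qquad
a_{n,l}:=\frac1{2\ii\pi}\sum_j\int_{L_j}\frac{J_j^{(n)}(\xi)}{\xi^{l+1}}\,\dd\xi .
\]
Since $\sum_{n>N}z^{2n}g^{(n)}=\OO(z^{2N+2})$, the series attached to $\synth(\mu,\psi)$ is
\[
F=\sum_{n,l\geq1}a_{n,l}\,z^{2n+l}.
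\]
Each $a_{n,l}$ is a polynomial in the $\phi_{i,p}$ with $p\leq n$, whose coefficients are entire in $\mu$. A term $z^N$ of $F$ only affects $X_F$ from the order $N+2k+1$ onwards. So the coefficient of $z^m$ in the time-1 map $\sum_n\frac1{n!}X_F^n\cdot z$ is a polynomial in $\mu$ and in the coefficients of $F$ of degree at most $m-2k-1$. This proves Item~2.

\section{Optimality Theorem}\label{sec:optimality}

\subsection{Fatou coordinates as double coverings}\label{subsec:covering}

Here and in Section~\ref{subsec:necessity} we consider a spherical normal form with $\|f\|\leq1$ and $\lambda\leq\lambda_\mu$. We work in $W_0$. The other $W_j$ are treated in the same way, with the lower half-plane in place of the upper one when $j$ is odd.

By~\eqref{eq:cosh}, $u$ is a proper map of degree $2$ from $W_0$ onto the convex domain $\HH$ bounded by a branch of hyperbola. The vertex is $\ii b$, with $b:=\frac2\lambda\cos\frac\pi8$. The focus $2\ii/\lambda$ is the critical value of $u$, and its distance to $\partial\HH$ is $2/\lambda-b>15$. The sets
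\[
\HH_d:=\{p\in\HH:\operatorname{dist}(p,\partial\HH)>d\}
\]
are convex, and $u(L_0)=\ii\left[2/\lambda,+\infty\right[$ lies in $\HH_{15}$.

Write $\tau=\Theta(u)$, with $\Theta(p):=p+\mu\log(-1/p)$. On the half-plane $\{\Im p>1/\lambda\}$, which contains $\HH+80\disc$, we have $|\Theta'-1|\leq1/2$. So $|\Theta(p)-\Theta(p')|\geq|p-p'|/2$ there, and
\[
\Theta(D(p,R))\supset D(\Theta(p),R/2)
\]
for each disc $D(p,R)$ in this half-plane. Hence there is a holomorphic function $v$ on $W_0$ with
\[
\tau+f_0=\Theta(v),\qquad|v-u|\leq2 .
\]

\begin{lem}\label{lem:covering}
For $3\leq d\leq9$, the set $\Omega_d:=v^{-1}(\HH_d)$ is a simply connected domain and $v:\Omega_d\to\HH_d$ is proper of degree $2$. It has a single critical value $p_0$, which lies in $\HH_9$. As $p\to\infty$ in $\HH_3$, one preimage of $p$ tends to $0$ and the other to $\infty$.
\end{lem}

\begin{proof}
The map is proper because $u$ is proper and $|v-u|\leq2$. For $p\in\HH_3$, all solutions of $v=p$ lie in $u^{-1}(D(p,3))$. By Rouch\'e's theorem, each component of this set contains as many solutions of $v=p$ as of $u=p$. This gives the degree and the last assertion.

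The set $u^{-1}(\HH_{d+2})$ is connected, since $\HH_{d+2}$ contains the critical value of $u$. It lies in $\Omega_d$ and contains the whole fiber $v^{-1}(2\ii/\lambda)$. Every component of $\Omega_d$ meets this fiber, so $\Omega_d$ is connected. By the maximum principle and the convexity of $\HH_d$, the interior of a Jordan curve of $\Omega_d$ lies in $\Omega_d$, so this domain is simply connected. By the Riemann--Hurwitz formula there is exactly one critical point in each $\Omega_d$. The one in $\Omega_3$ must therefore be the one in $\Omega_9$.
\end{proof}

\subsection{Item 1: the threshold}\label{subsec:necessity}

Let $\ee^{-2\pi Y}$ be the radius of convergence of $\phi_0$, with $Y\geq-\infty$. The function
\[
\varphi(T):=\frac1{2\ii\pi}\phi_0(\ee^{2\ii\pi T})
\]
is holomorphic and $1$-periodic on $\{\Im T>Y\}$. Equation $(\star)$ says that $f_1-f_0=\varphi\circ\Theta\circ v$ near $0$.

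Let $p$ travel along $\partial\HH_6$ from infinity to the point $p_*:=\ii(b+6)$. The disc $D(p,3)$ lies in $\HH_3$ and avoids $p_0$. Choose an inverse branch $\sigma_p$ of $v$ on this disc, continuously in $p$, with values close to $0$ when $p$ is large. The functions
\[
\varphi_p:=(f_1-f_0)\circ\sigma_p\circ\Theta^{\circ-1}\quad\text{on }D(\Theta(p),3/2)
\]
are bounded by $2$ and form an analytic continuation of $\varphi$.

Suppose that $\Im\Theta(p)$, which starts from $+\infty$, reaches the value $Y$. At the first such $p$, the function $\varphi_p$ extends $\varphi$ across a segment of length $3$ of the line $\{\Im T=Y\}$. Then $\phi_0$ extends across every point of its circle of convergence, which is impossible. Therefore
\begin{equation}\label{eq:Y}
Y<Y_*:=\Im\Theta(p_*),
\end{equation}
and $|\varphi|\leq2$ on $\Theta(p_*)+[0,1]$. In other words $|\phi_0|\leq4\pi$ on the closed disc of radius $R:=\ee^{-2\pi Y_*}$.

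For $|h|\leq R/16$, Cauchy's estimates give $|h\phi_0'|\leq4\pi\sum_{n\geq1}n16^{-n}<1$. So $\Re(h\psi_0'/\psi_0)>0$ there, $\psi_0$ is starlike, and $\rho_0\geq R/16$. Finally, Lemma~\ref{lem:model} gives
\[
\ln R=-2\pi(b+6)+2\pi\Im(\mu)\ln(b+6)-\pi^2\Re\mu=\ln r_0+\OO(1+|\mu|).
\]
This proves Item~1.

\begin{rem}\label{rem:infinity}
Since $\Re\Theta'\geq1/2$ and $2/\lambda>b+15$, we have $\Im(\tau+f_0)\geq Y_*+\frac92-1$ on $L_0$. By~\eqref{eq:Y}, equation $(\star)$ propagates along $L_0$. It therefore also holds near $\infty$ in $W_0$.
\end{rem}

\subsection{Item 2: classes with no spherical normal form}

Let $\phi(h):=\sum_{n\geq1}4^{-n}h^{2^n}$. This function is bounded by $1$ on $\disc$, and the unit circle is its natural boundary by Hadamard's gap theorem. Take $\rho>0$ and a germ whose modulus is given by $\mu$ and by $\phi_j(h):=\phi(h/\rho)$ for all $j$. Suppose that it is conjugate to a spherical normal form. For some $c\in\cc^\times$, the latter satisfies near $0$
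\begin{equation}\label{eq:gap}
f_{j+1}-f_j=\frac{\epsilon_j}{2\ii\pi}\phi(x_j),\qquad x_j:=c^{\epsilon_j}h_j/\rho .
\end{equation}
This identity holds on the component of $\{|x_j|<1\}$ that contains the small points of $W_j$. If this component had a boundary point in $W_j$, it would have one where $x_j'\neq0$. Near that point, \eqref{eq:gap} would continue $\phi$ across the unit circle. Hence $|x_j|<1$, and~\eqref{eq:gap} holds, on all of $W_j$.

The jumps of $f$ are thus $\OO(w)$ and bounded by $1$. By Lemma~\ref{lem:CH} we have $|zf_1'|\leq C_k$ on $S_1$. If $z_j$ denotes the point of $L_j$ on the unit circle, then $|f_0(z_0)-f_1(z_1)|\leq1+\pi C_k$. It follows that
\[
\rho^2>|h_0(z_0)h_1(z_1)|\geq|E_0(z_0)E_1(z_1)|\,\ee^{-2\pi(1+\pi C_k)}.
\]
The right-hand side depends only on $k$, $\mu$ and $\lambda$. For $\rho$ small enough this is a contradiction.

\subsection{Item 3: normal forms of large norm}

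Here $k=1$ and $\mu=0$. We put $n:=2\pi/\lambda$ and assume it is large. The letters $c$ and $C$ denote positive constants independent of $n$. In terms of $A_j:=z-1/z+\lambda f_j$, the problem $(\star)$ reads
\begin{equation}\label{eq:A}
A_1=\Psi(A_0)\ \text{ on }W_0,\qquad A_1=A_0\ \text{ on }W_1,\qquad\Psi(A):=A+\frac{\ee^{\ii nA}}{\ii n}.
\end{equation}
We first solve it allowing $A_1$ to have a pole at $-1$. Then we move the pole to a place where $\ee^{\ii nA_0}$ is huge, and cut it off there.

\subsubsection{A solution with a pole}

Let $q:=\frac12\ee^{2\ii\pi/3}$ and
\[
\Gamma:=\ee^{\ii\pi/3}W_0=\Big\{\frac{17\pi}{24}<\arg z<\frac{23\pi}{24}\Big\}.
\]
In the Riemann sphere, the complement of the disjoint union $\overline\Gamma\cup\{q\}$ is connected and contains $-1$. By Runge's theorem there is a rational function $P$, whose only pole is $-1$, such that
\begin{equation}\label{eq:P}
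P(0)=0,\qquad|P|\leq1/10\ \text{ on }\Gamma,\qquad\Im P(q)<-4 .
\end{equation}
Set $R:=z-1/z+P$. Since $\Im(z-1/z)=(|z|+1/|z|)\sin\arg z$ and $\sin\frac\pi{24}>0.13$, we have
\[
\Im R(q)<-1,\qquad\Im R\geq0.08\,(|z|+1/|z|)\ \text{ on }\Gamma .
\]
Introduce a parameter $p=(\alpha,\beta)$ in the closed bidisc of radius $n^{-2}$, and let $R_p:=R+\alpha z+\beta$. All estimates below are uniform in $p$.

On $\Gamma$ we have $|\ee^{\ii nR_p}|\leq\ee^{-cn}w$, and $\psi_0$ is univalent on $\disc$. We apply Proposition~\ref{prop:fixed} in the coordinate $\ee^{-\ii\pi/3}z$, with $e_0:=\ee^{\ii nR_p}$ and $e_1:=0$. It yields functions $b_0$ on $\{-\frac{7\pi}{24}<\arg z<\frac{23\pi}{24}\}$ and $b_1$ on $\{\frac{17\pi}{24}<\arg z<\frac{47\pi}{24}\}$. They are $\OO(\ee^{-cn})$, tend to $0$ at $0$, and are holomorphic in $p$.

The functions $A_j:=R_p+\lambda b_j$ satisfy $A_1=\Psi(A_0)$ on $\Gamma$, and $A_1=A_0$ on the other overlap. The second relation extends $A_0$ holomorphically to $\{-\pi<\arg z<\frac{23\pi}{24}\}$. Since $\Psi$ is entire, the first one extends $A_1$ to
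\[
\Sigma:=\Big\{\frac\pi4<\arg z<\frac{7\pi}4\Big\},
\]
and $A_1-P$ is holomorphic on $\Sigma$. The two relations persist on $\{\frac\pi4<\arg z<\frac{23\pi}{24}\}$ and on $\{\pi<\arg z<\frac{7\pi}4\}$ respectively.

\subsubsection{Removing the pole}

The disc $U:=D(-1,9/10)$ contains $q$. Its closure avoids $\overline{V_0}$, because $\sin\frac{3\pi}8>0.92$. Let $m:U\to\disc$ be a M\"obius bijection with $m(q)=0$. Fix two closed annuli $K_1,K_2\subset U$, bounded by level circles of $|m|$ and free of zeros of $R'$, such that:
\begin{itemize}
\item $K_1$ is so close to $q$ that $|m|<|m(-1)|$, $\Im R\leq-1$ and $\arg z<5\pi/6$ on it;
\item $|m|>|m(-1)|$ on $K_2$.
\end{itemize}
On $\{|m|>|m(-1)|\}$ the function $P$ is a convergent power series in $1/m$. Let $Q$ be the sum of its terms of degree at most $\sqrt n$. It has no pole other than $q$, and
\begin{equation}\label{eq:PQ}
|P-Q|+|P'-Q'|\leq C\ee^{-c\sqrt n}\ \text{ on }K_2,\qquad|Q|+|Q'|\leq C\ee^{C\sqrt n}\ \text{ on }K_1 .
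\end{equation}

Let $\chi_i$ be a smooth function, equal to $1$ on the disc enclosed by $K_i$ and to $0$ beyond $K_i$, with $\dd\chi_i$ supported in the interior of $K_i$. We need to flatten $\chi_2$ near the critical points of $A_1$. As $R$ is locally biholomorphic near $K_2$, there are constants $c_1,c_2>0$ with the following properties. The zeros $z_*$ of $1+\ee^{\ii nR}$ near $K_2$ are more than $4c_1/n$ apart, and $|1+\ee^{\ii nR}|\geq c_2$ on $K_2$ outside the discs $D(z_*,c_1/n)$. Let $\omega$ be a smooth function equal to $1$ on $\disc$ and supported in $2\disc$. On each disc $D(z_*,2c_1/n)$ we replace $\chi_2$ by
\[
\chi_2+\omega\big(n(z-z_*)/c_1\big)\,\big(\chi_2(z_*)-\chi_2\big).
\]
The new $\dd\chi_2$ is supported in $K_2$, does not depend on $p$, and is bounded independently of $n$. On its support we have $|1+\ee^{\ii nR}|\geq c_2$.

Now define on $\Sigma$
\[
B:=A_1-\chi_2(P-Q)-\chi_1Q .
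\]
This function equals $A_1$ beyond $K_2$, $A_1-P+Q$ between the two annuli, and $A_1-P$ on the disc enclosed by $K_1$. So it is smooth and has no pole. It is holomorphic outside the set $Z:=\operatorname{supp}\dd\chi_1\cup\operatorname{supp}\dd\chi_2$.

On $K_1\cup K_2$ we have
\[
A_1'=\begin{cases}
\big(1+\ee^{\ii nR}(1+\OO(1/n))\big)\big(R'+\OO(n^{-2})\big)&\text{if }\arg z\leq5\pi/6,\\
R'+\OO(n^{-2})&\text{if }\arg z\geq5\pi/6.
\end{cases}
\]
Hence $|A_1'|\geq c\,\ee^n$ on $K_1$, and $|A_1'|\geq c$ on $\operatorname{supp}\dd\chi_2$. Set $\nu:=\bar\partial B/\partial B$ on $Z$ and $\nu:=0$ elsewhere. By~\eqref{eq:PQ} this is well defined, and
\[
\|\nu\|_\infty\leq C\ee^{-c\sqrt n}=:\varepsilon .
\]
Moreover $p\mapsto\nu\in L^\infty$ is continuous.

\subsubsection{Straightening}

We use the measurable Riemann mapping theorem for small coefficients supported in the fixed disc $U$ \cite[Chapter~V]{Ahlfors}. It provides a quasiconformal homeomorphism $G$ of $\cc$ with $\bar\partial G=\nu\,\partial G$, $G(0)=0$ and $\sup|G-\id|=\OO(\varepsilon)$. This homeomorphism depends continuously on $\nu$ for the uniform norms.

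The function $B\circ G^{\circ-1}$ is holomorphic, and so is $G^{\circ-1}$ outside $G(\overline U)$. By Cauchy's estimates on $\frac1{20}\disc$,
\[
G^{\circ-1}(z)=\gamma_1z+\gamma_2z^2+\cdots,\qquad\gamma_1=1+\OO(\varepsilon),\quad\gamma_2=\OO(\varepsilon),
\]
with $\gamma_1$ and $\gamma_2$ continuous in $p$. As $\varepsilon=\mathrm o(n^{-2})$, Brouwer's theorem gives a value of $p$ for which
\begin{equation}\label{eq:brouwer}
\alpha=\gamma_1-1,\qquad\beta=-\gamma_2/\gamma_1^2 .
\end{equation}

Let $H(z):=G^{\circ-1}(z/\gamma_1)$. Then $H(z)/z=1+\OO(\varepsilon)$ uniformly on $\cc^\times$. So $H$ sends each $V_j$ and $W_j$ into a slightly wider sector, and $H(V_0)$ avoids $\overline U$. Therefore $A_0\circ H$ and $B\circ H$ are holomorphic on $V_0$ and $V_1$ respectively, and they solve~\eqref{eq:A}. Put
\[
f_0:=\frac{A_0\circ H-z+1/z}\lambda,\qquad f_1:=\frac{B\circ H-z+1/z}\lambda .
\]
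The term $\ee^{\ii nA_0}$ tends to $0$ at both ends of $\{\frac\pi3\leq\arg z<\frac{23\pi}{24}\}$. Hence, for $j=0,1$,
\[
\lambda f_j=\beta+\frac{\gamma_2}{\gamma_1^2}+\mathrm o(1)\ \text{ at }0,\qquad
\lambda f_j=\Big(\frac{1+\alpha}{\gamma_1}-1\Big)z+\OO(1)\ \text{ at }\infty .
\]
By~\eqref{eq:brouwer} the $f_j$ are bounded and tend to $0$ at $0$. Proposition~\ref{prop:reduction}, applied on a small disc, gives a spherical normal form of modulus $(0,\psi)$.

Finally, $\lambda f_0\to P$ locally uniformly on $V_0$ as $\lambda\to0$. Infinitely many functions $P$ satisfy~\eqref{eq:P}. Any $N$ of them yield $N$ distinct normal forms when $\lambda$ is small enough. This completes the proof of the Optimality Theorem.

\section{Corollaries}\label{sec:corollaries}

\subsection{Algebraicity}

Let $\Delta$ be an algebraic spherical normal form with $\|f\|\leq1$ and $\lambda\leq\lambda_\mu$. We use the notations of Section~\ref{subsec:covering}.

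\subsubsection{A second determination of $\Delta$}

The map $\vartheta:=\Theta^{\circ-1}\circ(\Theta+1)$ and its inverse are univalent on $\HH$, have no fixed point, and move points by at most $2$. In particular $\vartheta(\HH_5)\subset\HH_3$. For $z\in\Omega_5$, consider the equation
\begin{equation}\label{eq:corresp}
v(z')=\vartheta(v(z)),\qquad z'\in\Omega_3 .
\end{equation}
By Lemma~\ref{lem:covering} there is a conformal coordinate $x$ on $\Omega_3$ with $v=p_0+x^2$. Equation~\eqref{eq:corresp} becomes $x(z')^2=\vartheta(v(z))-p_0$. The point $\vartheta^{\circ-1}(p_0)$ belongs to $\HH_5\setminus\{p_0\}$, so the right-hand side has a simple zero in the connected set $\Omega_5$. Thus the two local solutions of~\eqref{eq:corresp} are analytic continuations of each other.

For small $z\in L_0$ one solution is $\Delta(z)$. The other one, $\Delta^*(z)$, is therefore algebraic as well. It tends to $\infty$ in $W_0$ and satisfies $u\circ\Delta^*=u+\OO(1)$, which forces $\Delta^*(z)\sim\ee^{\ii\pi/k}/z$ along $L_0$. Being algebraic, $\Delta^*$ is a convergent Puiseux series with this leading term. So it extends, with the same equivalent, to
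\[
V':=V_0(\pi/16)\cap\eta\disc
\]
for some small $\eta$. Since $\arg\Delta^*(z)=\pi/k-\arg z+\mathrm o(1)$, we may assume that $\Delta^*(V')\subset V_1$.

\subsubsection{Triviality of the modulus}

By~\eqref{eq:corresp} we have $(\tau+f_0)\circ\Delta^*=\tau+f_0+1$ for small $z\in L_0$. Equation $(\star)$ holds at both ends of $W_0$ by Remark~\ref{rem:infinity}, so the same identity is true for $f_1$:
\[
f_1=f_1\circ\Delta^*+\tau\circ\Delta^*-\tau-1 .
\]
The right-hand side extends holomorphically to $V'$, with at most polynomial growth at $0$. The same is then true of $f_1-f_0$.

In the coordinate $Z:=z^{-k}$, the function $Z^{-N}(f_1-f_0)$ is therefore holomorphic and bounded on a half-plane $\{\Re Z\geq C\}$, for some $N$. By $(\star)$ it decays exponentially along one half of the boundary line. Its logarithmic Poisson integral is then $-\infty$, which for a bounded function means that it vanishes identically. So $f_1=f_0$. The same argument applies in every $W_j$, and $F=0$ by Liouville's theorem.

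The Abel equation for $\tau$ now reads
\[
u\circ\Delta-u-1=\mu\log\frac{u\circ\Delta}u .
\]
If $\mu\neq0$, the algebraic function $(u\circ\Delta)/u$ has an algebraic logarithm, so it is constant. Its value at $0$ is $1$, and the equation becomes $-1=0$. Hence $\mu=0$. Conversely, if $F=0$ and $\mu=0$ then $u\circ\Delta=u+1$, so $\Delta$ is algebraic.

\subsection{Parabolic renormalization}

For $0<s\leq1$ let $\mathcal U_s$ be the set of germs tangent to the identity which are univalent on $s\disc$. It is compact for locally uniform convergence. By Koebe's theorem the inverse of an element of $\mathcal U_s$ belongs to $\mathcal U_{s/4}$. Item~1 of the Twist-Free Synthesis Theorem then gives $c\in\left]0,1\right]$, depending only on $\lambda$, $\mu$ and $\psi_0$, such that
\[
\mathcal T(\mathcal U_s)\subset\mathcal U_{c\sqrt s}.
\]
The iterates of $s\mapsto c\sqrt s$ converge to $c^2$. Hence every orbit of $\mathcal T$ eventually stays in $\mathcal U_{c^2/2}$.

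The $N$-jet of $\chi$ determines the $\phi_{1,n}$ with $n<N$. By Item~2 of the same theorem, it determines the $(2N+3)$-jet of $\mathcal T(\chi)$. All germs under consideration have the same $1$-jet. So the jets of any given order are eventually constant along an orbit, and their value does not depend on the orbit. By compactness, all orbits converge to one germ $\Delta\in\mathcal U_{c^2/2}$. The same property of jets shows that $\mathcal T(\Delta)=\Delta$, and there is no other fixed point since every orbit tends to $\Delta$.

\begin{thebibliography}{Tey22}

\bibitem[Ahl66]{Ahlfors}
L.~V. Ahlfors, \emph{Lectures on quasiconformal mappings}, Van Nostrand, 1966.

\bibitem[Bir39]{Birk}
G.~D. Birkhoff, \emph{D\'eformations analytiques et fonctions auto-\'equivalentes}, Ann. Inst. H. Poincar\'e \textbf{9} (1939).

\bibitem[Dur83]{Duren}
P.~L. Duren, \emph{Univalent functions}, Grundlehren Math. Wiss. 259, Springer, 1983.

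\bibitem[\'Eca81]{Ecal}
J.~\'Ecalle, \emph{Les fonctions r\'esurgentes, tome II}, Publ. Math. d'Orsay 81-06, 1981.

\bibitem[\'Eca05]{EcalTwist}
J.~\'Ecalle, \emph{Twisted resurgence monomials and canonical-spherical synthesis of local objects}, in Analyzable functions and applications, Contemp. Math. 373, Amer. Math. Soc., 2005.

\bibitem[Fau20]{Fauvet}
F.~Fauvet, \emph{Ecalle's paralogarithmic resurgence monomials and effective synthesis}, arXiv:2007.09708.

\bibitem[IY08]{IY}
Yu.~Ilyashenko and S.~Yakovenko, \emph{Lectures on analytic differential equations}, Grad. Stud. Math. 86, Amer. Math. Soc., 2008.

\bibitem[LR16]{LodRich}
M.~Loday-Richaud, \emph{Divergent series, summability and resurgence II}, Lecture Notes in Math. 2154, Springer, 2016.

\bibitem[Lor04]{Loray}
F.~Loray, \emph{Versal deformation of the analytic saddle-node}, Ast\'erisque \textbf{297} (2004).

\bibitem[MR83]{MaRa}
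J.~Martinet and J.-P. Ramis, \emph{Classification analytique des \'equations diff\'erentielles non lin\'eaires r\'esonnantes du premier ordre}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983).

\bibitem[ST15]{SchaTey}
R.~Sch\"afke and L.~Teyssier, \emph{Analytic normal forms for convergent saddle-node vector fields}, Ann. Inst. Fourier \textbf{65} (2015); arXiv:1307.2840.

\bibitem[Tey20]{Tey}
L.~Teyssier, \emph{Spherical normal forms for germs of parabolic line biholomorphisms}, arXiv:2009.13127.

\bibitem[Tey22]{TeySaddle}
L.~Teyssier, \emph{Analytic normal forms for planar resonant saddle vector fields}, arXiv:2212.04300.

\bibitem[Vor81]{Voro}
S.~M. Voronin, \emph{Analytic classification of germs of conformal mappings $(\cc,0)\to(\cc,0)$ with identity linear part}, Funct. Anal. Appl. \textbf{15} (1981).

\bibitem[Weg92]{Wegert}
E.~Wegert, \emph{Nonlinear boundary value problems for holomorphic functions and singular integral equations}, Akademie Verlag, 1992.

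\end{thebibliography}

\end{document}
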